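\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\textsf{Theorem}}
\newtheorem{lemma}{\textsf{Lemma}}
\newtheorem{proposition}{\textsf{Proposition}}
\newenvironment{proof}{\textbf{\textsf{Proof. }}}{$\square$\medskip}
\newenvironment{definition}{\smallskip\textbf{\textsf{Definition. }}\it}{\smallskip}
\newenvironment{example}{\smallskip\textbf{\textsf{Example. }}}{$\lozenge$\smallskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\hd}{\widehat d}

\begin{document}

\title{\large\textsf{\textbf{A Dehn surgery formula for growth functions,\\ limiting growth rates and Pisot numbers}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove a surgery formula for the growth functions of all long Dehn fillings of a relatively hyperbolic group, valid for every finite generating set. For a cusped hyperbolic three-orbifold it shows that these functions are given by finitely many closed expressions in the surgery coefficients. We determine the exponential speed at which the growth rates converge, bound their algebraic degrees, and extend to this setting the passage from Salem numbers to Pisot numbers known for Coxeter polygons and polyhedra.

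\medskip
\textsf{\textbf{Key words}}: Dehn filling, relatively hyperbolic group, growth function, Salem number, Pisot number.
\end{abstract}

\parindent=0pt
\parskip=3pt

\section{Introduction}

By the work of J.W.~Cannon \cite{Cannon}, a cocompact hyperbolic lattice has a rational growth function for every finite generating set. His argument treats one group at a time. For Coxeter groups, Steinberg's formula also describes how the function varies in a family. The growth rates of compact Coxeter polygons and polyhedra are Salem numbers \cite{Parry}. W.~Floyd \cite{Floyd} and A.~Kolpakov \cite{Kolpakov} showed that they converge from below to a Pisot number when a vertex or an edge degenerates to a cusp.

These degenerations are orbifold Dehn fillings read backwards. One may therefore ask whether growth functions have a general Dehn surgery theory, as volumes do \cite{NZ,Thurston}. This paper provides such a theory, with no reflections and no condition on the generators.

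The basic result is Theorem~\ref{surgery}: the growth functions of all long fillings of a relatively hyperbolic group are obtained from series attached to the peripheral quotients by finitely many fixed rational substitutions. To describe its consequences, let $M$ be an orientable one-cusped hyperbolic three-manifold. Fix any finite generating set of $\pi_1M$, with growth rate $\tau$, and let $\ell$ be the word-norm of the slope $(p,q)$. For large $\ell$, the following hold.
\begin{itemize}
\item The growth function of the filling is one of finitely many rational expressions in $t$, $p$, $q$ and powers of $t$ whose exponents are affine in $(p,q)$ (Theorem~\ref{closed}).
\item Its growth rate satisfies $c\,\tau^{-\ell/2}\le\tau-\tau_{p,q}\le C\ell\,\tau^{-\ell/2}$ (Theorem~\ref{speed}).
\item The degree of $\tau_{p,q}$ is comparable to $|p|+|q|$, and its conjugates equidistribute along the unit circle (Proposition~\ref{degree}).
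\item If infinitely many slopes on a line give growth functions with only one pole in the open unit disc, then $\tau$ is a Pisot number (Theorem~\ref{pisot}).
\end{itemize}
The theorems are proved for orbifolds with any number of cusps, and they contain the convergence theorems of Floyd and Kolpakov.

Rational growth of a single group with virtually abelian cusps was obtained, for suitably chosen generators, in \cite{NS,AC}. W.~Yang \cite{Yang1,Yang2} proved growth tightness of relatively hyperbolic groups and constructed proper quotients whose growth rates converge to that of the group. Continuity results for growth rates are found in \cite{FS,Yukita}. Our main tool is a word-difference automaton in the tradition of \cite{Cannon,NS}, which reads peripheral elements as single letters, as in \cite{Dussaule}. The point here is that one automaton serves all long fillings at once and computes the ordinary word-norm exactly.

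\section{Preliminaries}

\textbf{2.1} Let $G$ be an infinite group with a finite generating set $S=S^{-1}$, $1\notin S$. Write $|g|$ for the word-norm, $d$ for the word metric and $B_R$ for the ball of radius $R$ about $1$. If $a_k$ is the number of elements of norm $k$, then $f(t)=\sum a_kt^k$ is the \textit{growth function} and $\tau=\lim a_k^{1/k}$ is the \textit{growth rate}. Since $a_{j+k}\le a_ja_k$, we have
\begin{equation}\label{fekete}
a_k\ge\tau^k\quad\mbox{for all }k.
\end{equation}
If $f$ is rational, then $1/\tau$ is a pole of least modulus, and by Fatou's lemma the reciprocals of all poles are algebraic integers.

A real algebraic integer greater than $1$ is a \textit{Pisot number} if its other conjugates lie in the open unit disc. It is a \textit{Salem number} if it is conjugate to its inverse and its remaining conjugates, if any, lie on the unit circle.

Let $\mathrm M$ denote the Mahler measure. We use two facts about it. A polynomial with $k\ge2$ terms has measure at least $2^{2-k}$ times the largest modulus of a coefficient \cite{DS}. For $F\in\Z[t,y]$, $F\ne0$, one has $\mathrm M(F(t,t^n))\to\mathrm M(F)$ as $n\to\infty$ \cite{Boyd}.

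\medskip
\textbf{2.2} From now on, $G$ is hyperbolic relative to subgroups $P_1,\dots,P_k$, and $\tau>1$.

\begin{definition}
A filling is a collection $N$ of normal subgroups $N_i\lhd P_i$. The filled group $G_N$ is the quotient of $G$ by the normal closure of $\bigcup N_i$. The length $\ell=\ell(N)$ is the least norm of a non-trivial element of $\bigcup N_i$.
\end{definition}

We equip $G_N$ with the image of $S$ and denote its growth function and growth rate by $f_N$ and $\tau_N$. A bar denotes the image in $G_N$. A filling is \textit{long} if $\ell$ exceeds a threshold depending only on $G$, $S$ and the $P_i$. All constants, and the word ``bounded'', refer to these data only. The trivial filling, with $\ell=\infty$, is long.

The \textit{coned-off graph} $\hG$ is the Cayley graph of $G_N$ with one \textit{cone vertex} added for each $i$ and each coset $g\bar P_i$. That vertex is joined to the elements of the coset by edges of length $1/2$. The metric of $\hG$ is $\hd$, and $[x,y]$ always denotes a geodesic in $\hG$. Geodesics of the Cayley graph are called $S$-geodesics. A \textit{circuit} is an embedded closed path.

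\begin{theorem}[D.~Osin, \cite{Osin1,Osin2}]\label{osin}
There are constants $\delta$ and $C$ such that every long filling has the following properties.
\begin{enumerate}
\item[$(\mathfrak f_1)$] $\bar P_i\cong P_i/N_i$. For any fixed $R$ and large enough $\ell$, the map $G\to G_N$ is injective on $B_R$, and $g\in B_R$, $\bar g\in\bar P_i$ imply $g\in P_i$.
\item[$(\mathfrak f_2)$] In a geodesic triangle of $\hG$, each vertex on one side is within $\delta$ of a vertex on the other sides.
\item[$(\mathfrak f_3)$] Any two group elements on a circuit of length $n$ in $\hG$ are at $d$-distance at most $Cn$.
\end{enumerate}
\end{theorem}

Here is how this form follows from the cited works. The embedding of $P_i/N_i$ and the injectivity on balls are \cite[Theorem~1.1]{Osin2}. By \cite[Lemma~5.3]{Osin2}, the image of a finite relative presentation of $G$ satisfies a linear relative isoperimetric inequality whose constant does not depend on the long filling. This gives $(\mathfrak f_2)$. By \cite[Lemma~2.27]{Osin1}, it also shows that the isolated peripheral edges of a cycle of length $n$ have total length $O(n)$ in the images of fixed finite subsets of the $P_i$. This gives $(\mathfrak f_3)$ and, with injectivity on a larger ball, the last part of $(\mathfrak f_1)$.

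\begin{example}
Let $G$ be the group of a Coxeter polyhedron with a single, four-valent, ideal vertex. Its cusp group is $P=\langle a,b\rangle\times\langle a',b'\rangle\cong D_\infty\times D_\infty$. The filling $N=\langle(ab)^n\rangle$ has length $2n$ and replaces the ideal vertex by an edge with angle $\pi/n$. In this case \cite{Kolpakov} gives
\begin{equation}\label{ridge}
\frac1{f_N(t)}-\frac1{f(t)}=\frac{t^n}{1-t^n}\left(\frac{1-t}{1+t}\right)^2 .
\end{equation}
This is the identity to be generalised.
\end{example}

\medskip
\textbf{2.3} A subset of $\Z^m$ is \textit{Presburger} if it is first-order definable in $(\Z,+,<)$. Equivalently, it is a Boolean combination of rational half-spaces and congruence classes, or a finite union of translates of finitely generated submonoids (see \cite{Woods}). A function is Presburger if its graph is. Such a function is affine on each part of a finite partition by rational hyperplanes and congruences.

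\begin{definition}
A family of series $f_v(t)$, $v\in V\subset\Z^m$, has closed form if $V$ is covered by finitely many Presburger sets, on each of which
\[
f_v(t)=\frac{A\bigl(t,v,t^{e_1(v)},\dots,t^{e_s(v)}\bigr)}{\Delta\bigl(t,v,t^{e_1(v)},\dots,t^{e_s(v)}\bigr)} .
\]
Here $A$ and $\Delta$ are integer polynomials and the $e_j$ are rational affine functions. For each $v$ concerned, the $e_j(v)$ are integers and the denominator is not identically zero.
\end{definition}

\begin{lemma}\label{count}
Let $X\subset\Z^m\times\Z^r\times\mathbb N$ be Presburger, with finitely many $(v,x,j)\in X$ for each $(v,j)$. Then the family $\sum_{x,j:\,(v,x,j)\in X}t^j$ has closed form.
\end{lemma}
\begin{proof}
Presburger counting functions are piecewise quasi-polynomial \cite{Woods}. So the coefficient of $t^j$ is a polynomial in $(v,j)$ on each part of a finite partition by rational hyperplanes and congruences. Partition the vectors $v$ by congruences and by the order of the resulting break points in $j$. In each part, $j$ now runs over an arithmetic progression of fixed difference, whose first term and last term (if there is one) are affine in $v$. Sum over $j$ by differentiating geometric series.
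\end{proof}

\section{Groups obtained by Dehn filling}

\subsection{Geodesics in long fillings}

In this section, norms and distances are those of a long filling $G_N$, and $|\cdot|_G$ is the norm of $G$. For a single group, Propositions~\ref{thin} and~\ref{morse} are familiar (cf. \cite{Bowditch,Hruska,Osin1}). We include proofs because the constants must not depend on $N$.

A \textit{letter} is an element of the disjoint union of $S$ and the sets $\bar P_i\setminus\{1\}$. The \textit{label} of $s\in S$ is $s$, and the label of a letter from $\bar P_i$ is $i$. A word $\gamma=p_1\cdots p_n$ defines a path of length $n$ in $\hG$ through the elements $\gamma_j=p_1\cdots p_j$. The word is \textit{geodesic} if this path is. The \textit{level} of a vertex is its $\hd$-distance from $1$.

\begin{proposition}\label{thin}
There is a constant $D$ with the following properties.
\begin{enumerate}
\item[(a)] Let $x,y,z\in G_N$. Each group element on $[x,y]$ is within $d$-distance $D$ of a group element on $[x,z]\cup[z,y]$.
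\item[(b)] Let $\gamma,\gamma'$ be geodesic words of length $n$. Suppose that $\gamma_n$ and $\gamma'_n$ are equal, or adjacent, or adjacent to one cone vertex of level $n+\frac12$. Then $d(\gamma_j,\gamma'_j)\le D$ for all $j$.
\item[(c)] Let $Y$ be a cone vertex. Suppose that $[x,Y]$ arrives through the neighbour $a$ of $Y$, that $[Y,z]$ leaves through the neighbour $b$, and that $d(a,b)>D$. Then their concatenation is a geodesic.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case we construct a circuit of bounded length and apply $(\mathfrak f_3)$. Fix an integer $K>10\delta+10$.

(a) Let $p$ be the given element and $T=[x,z]\cup[z,y]$. We may assume $p\notin T$. Starting at $p$, follow $[x,y]$ towards $x$ for distance $K$ and then pass to $T$ by a path of length at most $\delta$. If $x$ is reached earlier, stop there. Do the same towards $y$. After erasing loops, we have two arcs which meet only at $p$, stay within $K+\delta$ of $p$, and end at vertices $u,w\in T$.

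There is a path $O$ of bounded length from $u$ to $w$ whose part within $K+\delta+1$ of $p$ lies in $T$. If $u$ and $w$ lie on one side, use that side. Otherwise follow the side of $u$ towards $z$ for distance $10K$, cross to the other side by $(\mathfrak f_2)$, and return to $w$. If $z$ is reached earlier, pass through $z$.

Stop the two arcs at their first vertices on $O$. These are distinct, so an arc of $O$ joining them completes a circuit through $p$. The first two vertices of that arc lie in $T$, and one of them is a group element.

(b) Assume $\gamma_j\neq\gamma'_j$. By $(\mathfrak f_2)$, $\hd(\gamma_i,\gamma'_i)\le2\delta+2$ for all $i$. Descend $K$ steps along $\gamma$, cross to $\gamma'$ and ascend; if $j<K$, pass through $1$. This joins $\gamma_j$ to $\gamma'_j$ through vertices of level less than $j$. Ascending first, we join them through vertices of level greater than $j$; if $j+K>n$, we cross by the given connection between $\gamma_n$ and $\gamma'_n$. After erasing loops, the two paths form a circuit.

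(c) Otherwise $[x,z]$ avoids $Y$. On each of the two given geodesics, take a vertex at distance about $K$ from $Y$, or the far endpoint if the geodesic is shorter. In the first case the vertex is within $\delta$ of another side of the triangle, and in the second it lies on $[x,z]$. Hence $a$ and $b$ are joined by a path of bounded length avoiding $Y$. So they lie on a circuit of bounded length, which is impossible if $D$ is large.
\end{proof}

\begin{proposition}\label{morse}
After enlarging the integer $D$, the following hold.
\begin{enumerate}
\item[(a)] Let $\gamma$ be a geodesic word of length $n$ and $c$ an $S$-geodesic from $1$ to $\gamma_n$. Then $d(\gamma_j,c)\le D$ for all $j$. In particular, $|\gamma_n|\ge|\gamma_j|+d(\gamma_j,\gamma_n)-2D$.
\item[(b)] There are vertices $1=z_0,z_1,\dots,z_n=\gamma_n$, in this order on $c$, with $d(z_j,\gamma_j)\le5D$.
\item[(c)] Let $Y$ be a peripheral coset, $z\in G_N$, and let $\pi\in Y$ be $\hd$-nearest to $z$. Then $d(z,x)\ge d(z,\pi)+d(\pi,x)-2D$ for all $x\in Y$.
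\item[(d)] An $S$-geodesic whose ends are within $d$-distance $5D$ of $Y$ stays within $12D$ of $Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Suppose that an $S$-path of length at most $2^m$ joins $x$ to $y$. By bisection and Proposition~\ref{thin}(a), each group element on $[x,y]$ is within $mD$ of this path.

Let $R$ be the maximum of $d(p,c')$ over all subsegments $c'$ of $c$, with ends $x,y$, and all group elements $p$ on geodesics $[x,y]$. Assume $R>0$, fix $c'$ and $p$ attaining it, and let $z\in c'$ be nearest to $p$. Take $x',y'\in c'$ at distance $3R$ before and after $z$, or take the endpoint when there is no room. Then $p$ is within $2D$ of a group element $q$ on $[x,x']\cup[x',y']\cup[y',y]$.

If $q\in[x',y']$, then $R\le2D+D\lceil\log_26R\rceil$. Otherwise $q$ is within $R$ of a point of $c'$ at distance at least $3R$ from $z$, so $3R\le2R+2D$. In both cases $R$ is bounded.

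(b) Choose $y_j\in c$ within $D$ of $\gamma_j$, with $y_0=1$ and $y_n=\gamma_n$. Let $z_j$ be the last of $y_0,\dots,y_j$ along $c$. For $i\le j$, part (a) gives $|y_j|\ge|\gamma_j|-D\ge|\gamma_i|-3D\ge|y_i|-4D$. So $d(z_j,y_j)\le4D$.

(c) If $\hd(z,x)=\hd(z,\pi)+1$, then $\pi$ lies on a geodesic $[z,x]$ and (a) applies. If $\hd(z,x)=\hd(z,\pi)$, then $d(\pi,x)\le D$ by Proposition~\ref{thin}(b).

(d) Let $x,y$ be the ends and let $z$ lie on the $S$-geodesic. Apply (c) to points of $Y$ within $5D$ of $x$ and $y$, and add. We get $d(x,y)\ge2d(z,\pi)+d(x,y)-24D$.
\end{proof}

Put $B=B_{5D}$. By $(\mathfrak f_1)$, this is the same finite set for all long fillings.

\begin{definition}
The type of a letter $p$ consists of its label and the following data, for all $a,b\in B$: whether $a^{-1}pb=1$; the labels of the letters that represent $a^{-1}pb$; and the integer $c_p(a,b)=|a^{-1}pb|-|p|$. The peripheral series of a type $\theta$ is
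\[
\Phi_{\theta,N}(t)=\sum_{p\ \mathrm{of\ type}\ \theta}t^{|p|}.
\]
\end{definition}

Since $|c_p(a,b)|\le10D$, the types range over a finite set independent of $N$. The next proposition shows that the peripheral series are computed from the metric of $G$ near $P_i$ and the subgroup $N_i$ alone.

\begin{proposition}\label{local}
\begin{enumerate}
\item[(a)] For $p\in P_i$ and $a,b\in B$, we have $|a^{-1}\bar pb|=\min_{n\in N_i}|a^{-1}npb|_G$.
\item[(b)] There is a constant $C_0$ as follows. The letters of norm at most $C_0$, and their types, are the same as in $G$. For $p\in\bar P_i$ with $|p|>C_0$, the element $a^{-1}pb$ is non-trivial. It is represented by a letter exactly when $a,b\in P_i$, and then only with label $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The inequality $\le$ is clear. Take an $S$-geodesic from $a$ to $\bar pb$, spelled $s_1\cdots s_m$. By Proposition~\ref{morse}(d), its $j$-th vertex lies in $\bar P_ib_j$ with $b_j\in B_{12D}$, where $b_0=a$ and $b_m=b$. The elements $b_{j-1}s_jb_j^{-1}\in G$ map into $\bar P_i$, so they lie in $P_i$ by $(\mathfrak f_1)$. Their product $as_1\cdots s_mb^{-1}$ maps to $\bar p$, so it lies in $N_ip$.

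(b) Suppose that $a^{-1}pb\in\bar P_j$ and that the cone vertices of $a\bar P_j$ and $\bar P_i$ differ. Go from $1$ to $a$, through the first cone vertex to $pb$, and on to $p$. This path has bounded length and avoids the second cone vertex, so $|p|$ is bounded by $(\mathfrak f_3)$. If the cone vertices coincide, then $j=i$ and $a,b\in P_i$. Take $C_0$ above this bound and above $10D+1$. The statement on letters of norm at most $C_0$ follows from $(\mathfrak f_1)$.
\end{proof}

\subsection{The surgery formula}

\begin{theorem}\label{surgery}
Let $G$ be relatively hyperbolic, with any finite symmetric generating set. There are finitely many rational functions $R_\Theta$ over $\Q$, indexed by sets $\Theta$ of types, such that every long filling satisfies
\[
f_N(t)=R_\Theta\bigl(t,(\Phi_{\theta,N}(t))_{\theta\in\Theta}\bigr),
\]
where $\Theta$ is the set of types occurring in $G_N$.
\end{theorem}
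\begin{proof}
We attach a state $(A_n,J_n,\varphi_n)$ to each geodesic word $\gamma=p_1\cdots p_n$, and show that it evolves by rules involving only types.

1.~\textit{Neighbouring words.} Let $A_0=\{1\}$. Let $A_n$ consist of those $b\in B$ such that $a^{-1}p_nb$ is represented by a letter for some $a\in A_{n-1}$. Thus $b\in A_n$ exactly when some word $\gamma'$ of length $n$ has $\gamma'_n=\gamma_nb$ and $\gamma'_j\in\gamma_jB$ for all $j$.

Consider the last letters of all geodesic words for $\gamma_n$. By Proposition~\ref{thin}(b), they are exactly the letters representing $a^{-1}p_n$ with $a\in A_{n-1}$. Let $\iota_n$ be their number and $J_n$ the set of their labels, with $J_0=\emptyset$. Then $A_n$, $J_n$ and $\iota_n$ are determined by $A_{n-1}$ and the type of $p_n$.

2.~\textit{Recognising geodesics.} The word $\gamma p$ fails to be geodesic exactly when one of the following holds:
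\begin{itemize}
\item[(i)] $p$ has label $s\in S$ with $s^{-1}\in J_n$, or $p$ has label $i\in J_n$;
\item[(ii)] $p$ represents an element of $A_n$.
\end{itemize}
Indeed, each condition gives a word of length at most $n$ for $\gamma_np$. Conversely, suppose that $\gamma_np$ has level at most $n$ and that (i) fails. Then this level is exactly $n$, and for peripheral $p$ the cone vertex between $\gamma_n$ and $\gamma_np$ has level $n+\frac12$. Proposition~\ref{thin}(b) now gives (ii). Both conditions depend only on $A_n$, $J_n$ and the type of $p$.

3.~\textit{Computing the norm.} For $b\in B$, put
\[
\psi_0(b)=|b|,\qquad \psi_n(b)=\min_{a\in B}\bigl(\psi_{n-1}(a)+|a^{-1}p_nb|\bigr).
\]
The triangle inequality gives $\psi_n(1)\ge|\gamma_n|$, and Proposition~\ref{morse}(b) gives equality. The function $\varphi_n=\psi_n-\psi_n(1)$ is bounded by $5D$. It is determined by $\varphi_{n-1}$ and the type of $p_n$, and so is
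\[
\varepsilon_n:=|\gamma_n|-|\gamma_{n-1}|-|p_n|=\min_{a\in B}\bigl(\varphi_{n-1}(a)+c_{p_n}(a,1)\bigr).
\]

4.~\textit{Counting.} Give $\gamma$ the weight $\prod_j\iota_j^{-1}$. By induction on the level, the geodesic words for any one element have total weight $1$. Hence
\begin{equation}\label{words}
f_N(t)=\sum_{\theta_1\cdots\theta_n}\ \prod_{j=1}^n\iota_j^{-1}\,t^{\varepsilon_j}\,\Phi_{\theta_j,N}(t),
\end{equation}
where the sum is over the words in $\Theta$ that pass the test of Step~2 at every stage. The set of states is finite. Neither it nor the transition rules depend on $N$.

Keep only the states reachable using types in $\Theta$. Let $M_\theta$ be the matrix with entry $\iota^{-1}t^\varepsilon$ for each allowed transition of type $\theta$, and put $M=\sum_\theta\Phi_{\theta,N}M_\theta$. A geodesic word of length $n$ represents an element of norm at least $n$. Therefore the entries of $M^n$ have order at least $n-O(1)$ in $t$, and $I-M$ is invertible over $\Q((t))$. By (\ref{words}), $f_N$ is the sum of the entries of $(I-M)^{-1}$ in the row of the initial state.
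\end{proof}

\subsection{Dependence on the surgery coefficients}

From now on the $P_i$ are virtually abelian. Fix free abelian normal subgroups $L_i\lhd P_i$ of finite index. For a cusp group, take the translation lattice.

\begin{lemma}\label{norm}
For $a,b\in B$ and $c\in P_i$, the function $\lambda(x)=|a^{-1}xcb|_G$ on $L_i$ is Presburger. Moreover, $\lambda=\nu+O(1)$, where $\nu$ is a norm depending only on $i$ and equal to the maximum of finitely many rational linear forms.
\end{lemma}
\begin{proof}
By Proposition~\ref{morse}(d), $\lambda$ is a distance in the subgraph of the Cayley graph of $G$ spanned by $P_iB_{12D}$. The group $L_i$ acts freely on this subgraph with finite quotient. So its paths correspond to paths in a finite graph whose edges carry displacements in $L_i$. By Parikh's theorem, the pairs (displacement, length) of paths between two given vertices form a Presburger set. Hence $\lambda$ is Presburger.

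The displacements of edges are bounded, so $\nu(x)=\lim_j|jx|_G/j$ defines a norm. Write the graph of $\lambda$ as a finite union of sets $(x_0,k_0)+\Sigma$, with $\Sigma$ a finitely generated monoid. For $(u,k)\in\Sigma$ we have $\lambda(x_0+ju)=k_0+jk$ for all $j\ge0$, so $k=\nu(u)$. Thus $\lambda=\nu+O(1)$, and $\nu$ is rational linear on each of finitely many rational cones covering the space. Convexity finishes the proof.
\end{proof}

\begin{definition}
A surgery vector is a vector $v=(v_1,\dots,v_k)\in\prod L_i\cong\Z^m$ such that $\langle v_i\rangle$ is normal in $P_i$ for every $i$. It defines the filling $N_i=\langle v_i\rangle$, whose growth function and growth rate are denoted by $f_v$ and $\tau_v$.
\end{definition}

The value $v_i=0$ leaves a cusp open. Dehn fillings of orientable hyperbolic three-manifolds, their orbifold versions and the degenerations of \cite{Floyd,Kolpakov} are all of this kind.

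\begin{theorem}\label{closed}
Suppose that every $L_i$ has rank at most two. Then the family $f_v$, indexed by the long surgery vectors, has closed form.
\end{theorem}
\begin{proof}
By Theorem~\ref{surgery}, it suffices to show that each peripheral series has closed form and that its non-vanishing is a Presburger condition. Fix $i$ and a coset $L_ic$, and write $v$ for $v_i$. Let $\lambda_{a,b}$ be the functions of Lemma~\ref{norm}, and put
\[
\mu_{a,b}(x)=\min_{j\in\Z}\lambda_{a,b}(x+jv).
\]
By Proposition~\ref{local}, these numbers determine the norm and type of the image of $xc$, apart from finitely many letters whose contribution is fixed. We must sum over $x\in L_i/\Z v$. For $v=0$, Lemma~\ref{count} applies directly. Otherwise the difficulty is that the product $jv$ is not Presburger.

1.~\textit{None of the linear forms defining $\nu$ vanishes at $v$.} The convex function $j\mapsto\nu(x+jv)$ of a real variable has non-zero rational slopes with bounded denominators. So it has a unique minimum $j_0$, and increases at a definite rate on either side. All integers minimising any $\lambda_{a,b}(x+jv)$ are therefore within a bounded distance of $j_0$.

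Call $x$ \textit{reduced} if $j=0$ is the least minimiser of $\lambda_{1,1}(x+jv)$. The reduced vectors form a transversal of $\Z v$. For a suitable constant $K$, being reduced can be tested using only $|j|\le K$, and for reduced $x$ every $\mu_{a,b}(x)$ is attained with $|j|\le K$. So the transversal, the norm and the type are Presburger in $(v,x)$, and Lemma~\ref{count} applies.

2.~\textit{Otherwise}, $L_i$ has rank two and $v$ lies on one of finitely many rational rays. Choose coordinates with $v=(n,0)$, $n>0$, and use the transversal $\{(x,y):0\le x<n\}$. Put $\kappa=\min_\alpha\nu(\alpha,1)>0$. We claim that, for suitable positive integers $C$ and $m'$ with $\kappa m'\in\Z$,
\begin{equation}\label{period}
\mu_{a,b}(x,y+m'n)=\mu_{a,b}(x,y)+\kappa m'n\qquad\mbox{for }y\ge Cn .
\end{equation}
There are finitely many rational lines and a modulus $m$ such that each $\lambda_{a,b}$ is affine on the intersection of any cell of the line arrangement with any class modulo $m$. Let $x=\alpha_hy+\beta_h$ be the non-horizontal lines. Choose $m'$ so that $m'$ and all $m'\alpha_h$ lie in $m\Z$.

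An affine function on an arithmetic progression takes its minimum at an end. Splitting $j$ into classes modulo $m$, we obtain $\mu_{a,b}=\min_h\mu^h$, where
\[
\mu^h(x,y)=\min\{\lambda_{a,b}(x',y):\ x'\equiv x\ (\mathrm{mod}\ n),\ |x'-\alpha_hy-\beta_h|\le mn\}.
\]
Take $C$ large and $y\ge Cn$. Translation by $m'n(\alpha_h,1)$ maps this set of points $(x',y)$ onto the corresponding set at height $y+m'n$. All its positive iterates preserve the cell and the class of each point. Since $\lambda_{a,b}=\nu+O(1)$, the translation increases $\lambda_{a,b}$, and hence $\mu^h$, by exactly $m'n\,\nu(\alpha_h,1)$. Finally, $\mu^h=\nu(\alpha_h,1)y+O(n)$ and $\mu_{a,b}=\kappa y+O(n)$. So for large $C$, only indices with $\nu(\alpha_h,1)=\kappa$ can realise the minimum. This proves (\ref{period}).

By (\ref{period}), the type is periodic for $y\ge Cn$. The sum over $y\ge Cn$ equals the sum over $Cn\le y<(C+m')n$ divided by $1-t^{\kappa m'n}$. The range $y\le-Cn$ is treated in the same way. In the remaining sums $|y|=O(n)$, so the minima defining $\mu_{a,b}$ are attained for bounded $j$, and Lemma~\ref{count} applies.

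In every case, the occurrence of a type is the non-emptiness of one of the Presburger families just considered.
\end{proof}

\section{Limiting growth rates of Dehn fillings}

We first find the speed of convergence. The lower bound uses the product argument familiar from proofs of growth tightness \cite{AL,Yang1}, with just over half of a relator as the separating element.

\begin{theorem}\label{speed}
Let the $P_i$ be virtually abelian of rank at most $r$. There are $c,C>0$ such that every non-trivial long filling satisfies
\[
c\,\tau^{-\ell/2}\ \le\ \tau-\tau_N\ \le\ C\,\ell^{\,r-1}\tau^{-\ell/2}.
\]
\end{theorem}
\begin{proof}
Here unbarred elements, their norms and geodesic words are those of $G$.

1.~\textit{The upper bound.} Call a letter of $G$ \textit{short} if its norm is at most $\ell/2-11D$. By Proposition~\ref{local}, short letters map injectively to letters of $G_N$ with the same norm and type. By Lemma~\ref{norm}, each $P_i$ has $O(j^{r-1})$ elements of norm $j$. Let $\Phi_\theta$ be a peripheral series of $G$, and let $\Phi'_\theta$ be its part coming from short letters. As there are finitely many types,
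\[
\Phi'_\theta(1/\tau)\ge(1-\eta)\,\Phi_\theta(1/\tau),\qquad \eta=O(\ell^{\,r-1}\tau^{-\ell/2}).
\]
Replace each $\Phi_\theta$ by $\Phi'_\theta$ in formula (\ref{words}) for $G$. The resulting series is bounded coefficientwise by $f_N$, because the transition rules are the same for $G$ and $G_N$.

Evaluate this series at $t=1/((1-\eta)\tau)$. Every monomial coming from a word of length $n$ has degree at least $n$, which makes up for the factor $(1-\eta)^n$. So each word of types contributes at least as much as it does to $f(1/\tau)$. By (\ref{fekete}), $f(1/\tau)=\infty$. Hence $f_N(t)=\infty$, and $\tau_N\ge(1-\eta)\tau$.

2.~\textit{The lower bound.} Choose $n\in N_i$ of norm $\ell$, and put $P=P_i$. On an $S$-geodesic from $1$ to $n$, take the vertex at distance $\lceil\ell/2\rceil+27D$ from $1$. By Proposition~\ref{morse}(d), there is $h\in P$ within $12D$ of it. Then
\begin{equation}\label{half}
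|h|\le\ell/2+40D,\qquad |n^{-1}h|\le|h|-30D .
\end{equation}
Let $U$ be the set of $u\in G\setminus P$ such that $|u|\le|\bar u|+4D$ and $\hd(1,u)$ is the least $\hd$-distance between the sets $P$ and $uP$. Write $U(t)=\sum_{u\in U}t^{|u|}$, and define $P(t)$ likewise.

Let $g\notin P$ satisfy $|g|=|\bar g|$. Choose $p\in P$ and $pu\in gP$ at least possible $\hd$-distance, taking $p=1$ if possible, and write $g=pup'$. Then $p$ is a point of $P$ nearest to $pu$, and $pu$ is a point of $gP$ nearest to $1$. Proposition~\ref{morse}(c) gives $|g|\ge|p|+|u|+|p'|-4D$. Since also $|g|\le|p|+|\bar u|+|p'|$, we have $u\in U$. Therefore
\begin{equation}\label{trim}
f_N(t)\le P(t)+t^{-4D}P(t)^2\,U(t)\qquad(0<t<1).
\end{equation}

No geodesic word for $u\in U$ contains a letter from $BhB$. Otherwise $u=x\cdot ahb\cdot y$ with $a,b\in B$, and $|u|\ge|x|+|h|+|y|-14D$ by Proposition~\ref{morse}(a). On the other hand, $|\bar u|\le|x|+|n^{-1}h|+|y|+10D$. Together with $|u|\le|\bar u|+4D$, these inequalities contradict (\ref{half}).

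For $u_1,\dots,u_m\in U$, choose geodesic words and join them by the letter $h$. By the definition of $U$ and repeated use of Proposition~\ref{thin}(c), the result is a geodesic word for $u_1hu_2\cdots hu_m$. Suppose that two tuples have the same product. By Proposition~\ref{thin}(b), a separating letter of one word faces a letter from $BhB$ in the other, which must be a separating letter too. So the separators occupy the same positions, and the partial products before them differ by elements of $B$.

Thus at most $(\#B)^m$ tuples have a given product. For $t<1/\tau$ and all $m$, we get
\[
\bigl(U(t)\,t^{|h|}/\#B\bigr)^m\le f(t)<\infty .
\]
Hence $U(1/\tau)\le\#B\,\tau^{|h|}$. Since $P(1/\tau)<\infty$, (\ref{half}) and (\ref{trim}) give $f_N(1/\tau)=O(\tau^{\ell/2})$. By (\ref{fekete}), $\sum_j(\tau_N/\tau)^j=O(\tau^{\ell/2})$, which is the lower bound.
\end{proof}

For the rest of this section, every $L_i$ has rank at most two. By Theorem~\ref{closed}, both $\tau$ and $\tau_v$ are algebraic integers. The next statement is the part of the Salem property that survives for arbitrary generators.

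\begin{proposition}\label{degree}
For every long surgery vector $v\ne0$,
\[
c\,\ell\le\deg\tau_v\le C\|v\|,\qquad \mathrm M(\tau_v)\le\|v\|^C .
\]
If $\ell\to\infty$ and $\log\|v\|=o(\ell)$, the conjugates of $\tau_v$ equidistribute along the unit circle. When a single cusp is filled, $\ell$ is comparable to $\|v\|$, and hence so is $\deg\tau_v$.
\end{proposition}
\begin{proof}
By Theorem~\ref{closed}, $1/\tau_v$ is a root of a non-zero integer polynomial of degree $O(\|v\|)$, with boundedly many terms and coefficients of size $\|v\|^{O(1)}$. This gives both upper bounds.

Let $Q$ be the minimal polynomial of $\tau$. By Theorem~\ref{speed}, $0<|Q(\tau_v)|\le e^{-c\ell}$. All conjugates of $\tau_v$ have modulus at most $\tau$. The norm of $Q(\tau_v)$ is a non-zero integer, so $1\le e^{-c\ell}C^{\deg\tau_v}$, which gives the lower bound. Thus the Weil height of $\tau_v$ is $O(\log\|v\|/\ell)$. By Bilu's theorem \cite{Bilu}, conjugates equidistribute along the unit circle when the degree tends to infinity and the height to zero. The last assertion follows from Lemma~\ref{norm}.
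\end{proof}

\begin{theorem}\label{pisot}
Let $v(n)=v'+nv''$ be surgery vectors whose fillings are non-trivial and have lengths tending to infinity. Write $f_n$ and $\tau_n$ for their growth functions and growth rates. Then $\tau_n<\tau$ for large $n$, and $\tau_n\to\tau$. If, for infinitely many $n$, the only pole of $f_n$ in the open unit disc is $1/\tau_n$, then $\tau$ is a Pisot number.
\end{theorem}
\begin{proof}
The lengths grow linearly, so Theorem~\ref{speed} gives $0<\tau-\tau_n\le e^{-cn}$.

Let $n$ run over the infinite set in the hypothesis. Apply Theorem~\ref{closed}, pass to a subsequence in an arithmetic progression, and use the parameter of that progression as the new $n$. Then
\[
f_n(t)=A(t,t^n,n)/\Delta(t,t^n,n)
\]
with coprime $A,\Delta\in\Z[t,y,x]$. Along a further subsequence, there is an irreducible factor $F=\sum_ja_j(t,x)y^j$ of $\Delta$ such that $F_n(t):=F(t,t^n,n)$ vanishes at $1/\tau_n$. Since $F\ne\pm y$, we have $a_0\ne0$.

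The polynomial $F$ involves $y$. Otherwise write $F=(t-1/\tau)^eH(t,x)$ over $\mathbb R$, with $H(1/\tau,x)\not\equiv0$. Exponential convergence gives $H(1/\tau_n,n)=H(1/\tau,n)+o(1)\ne0$, contrary to $F_n(1/\tau_n)=0$.

1.~\textit{The zeros of $F_n$.} The ideal $(F,A)$ contains a non-zero polynomial in $t$ and $x$. So for large $n$, a common zero $\alpha\neq0$ of $F_n$ and $A(t,t^n,n)$ has bounded degree and height $O(\log n)$. The $a_j$ are coprime and have only finitely many common zeros, so $F(\alpha,y,n)\not\equiv0$ for large $n$. Its root $\alpha^n$ therefore has height $O(\log n)$. Hence the height of $\alpha$ tends to zero, and by Northcott's theorem $\alpha$ is eventually a root of unity.

Thus every non-zero root of $F_n$ is a root of unity or a pole of $f_n$. In particular, its reciprocal is an algebraic integer, and $1/\tau_n$ is the only zero of $F_n$ with $0<|t|<1$.

2.~\textit{The polynomial $F$ does not involve $x$.} By Step~1, the lowest non-zero coefficient $c_n$ of $F_n$ divides all its coefficients. For large $n$, these are the values at $n$ of fixed polynomials in $x$ with no common factor. So $c_n$ is bounded. The multiplicity $e_n$ of the zero $1/\tau_n$ is less than the number of terms of $F_n$. By Jensen's formula, $\mathrm M(F_n)=|c_n|\tau_n^{e_n}$ is bounded. By \cite{DS}, so are all coefficients of $F_n$. Hence $F\in\Z[t,y]$.

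3.~\textit{The limit.} Now $F_n\to a_0$ locally uniformly in the unit disc. By Hurwitz's theorem, $1/\tau$ is the only zero of $a_0$ with $0<|t|<1$, and its multiplicity is $e_n$ for large $n$. So $\mathrm M(F_n)\to\mathrm M(a_0)$, and \cite{Boyd} gives $\mathrm M(F)=\mathrm M(a_0)$.

For $|t|=1$, the measure of $F(t,\cdot)$ as a polynomial in $y$ is at least $|a_0(t)|$. Since $\mathrm M(F)=\mathrm M(a_0)$, equality holds almost everywhere. Therefore $|a_j(t)|\le2^{\deg_yF}|a_0(t)|$ on the whole unit circle. A zero of $a_0$ on the circle would be a common zero of all the $a_j$, contradicting the irreducibility of $F$. Thus all other conjugates of $1/\tau$ lie outside the closed unit disc, and $\tau$ is a Pisot number.
\end{proof}

\section{Some final remarks}

\subsection{Manifolds of bounded volume}

Fix $V>0$. By the J{\o}rgensen--Thurston theorem \cite{Thurston}, any sequence of orientable hyperbolic three-manifolds of volume at most $V$ has a subsequence consisting of fillings of one hyperbolic manifold, with lengths tending to infinity (the trivial filling is allowed). Choose generators for each of the countably many finite-volume manifolds. A diagonal argument shows that the long fillings of finitely many of them include every manifold of volume at most $V$. By Theorem~\ref{closed}, \textit{all orientable hyperbolic three-manifolds of volume at most $V$ have generating sets of bounded size whose growth functions are given by finitely many closed expressions in the surgery coefficients.}

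\subsection{Coxeter polygons and polyhedra}

By \cite{Parry}, the growth function of a compact Coxeter polygon or polyhedron has only one pole in the open unit disc. Theorem~\ref{pisot} therefore recovers the convergence to a Pisot number proved in \cite{Floyd,Kolpakov}. For the dodecahedral family of \cite{Kolpakov}, $f(t)=(1+t)^3/((1-t)(1-8t))$. Then (\ref{ridge}) shows that $8-\tau_n$ is comparable to $8^{-n}$, with $\ell=2n$. So the lower bound of Theorem~\ref{speed} is attained.

\subsection{An example with growing coefficients}

Let $G=\Z^2*\Z/2$, generated by the involution and the eight vectors of sup-norm one. Fill along $v=(2n+1,0)$. The spheres of $\bar P=\Z/(2n+1)\times\Z$ have $8j$ elements for $1\le j\le n$, and $4n+2$ elements for $j>n$. The free product formula $1/f_v=1/f_{\bar P}-t/(1+t)$ gives the denominator
\[
1-2t-7t^2+t^{n+2}\bigl(4n+6-(4n-2)t\bigr).
\]
Here $\tau=1+2\sqrt2$, and $\tau-\tau_v$ is comparable to $n\tau^{-n}$. So the upper bound of Theorem~\ref{speed} is attained for $r=2$, and the surgery coefficients can occur outside the exponents. The limit is not a Pisot number, so the hypothesis on poles in Theorem~\ref{pisot} cannot be dropped. We have not shown that it can be weakened to the assumption that the $\tau_n$ are Salem numbers.

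\end{document}
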